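\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mw}{C_t\mathcal{M}_w}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large\bf On the vanishing viscosity limit for 2D incompressible flows with measure-valued vorticity}\\[2em]
{\bf Abstract:} We consider the forced Navier--Stokes equations on the two-dimensional torus with an initial vorticity that is the sum of an $L^p$ function, $1\le p<\infty$, and a finite measure. We prove that the vorticity issued from the function converges strongly in $L^p$ in the vanishing viscosity limit, uniformly in time, unless the limiting vorticity has a Cantor part. We rule out such a part for one point vortex if $p>1$, and for any finite number of point vortices, up to collision, if $p\ge2$. For $p>2$, this justifies the vortex-wave system for backgrounds that need not be bounded or separated from the vortices.
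\end{flushleft}

\section{Introduction}

The vorticity of a viscous incompressible fluid on the torus $\T^2=\R^2/\mathbb{Z}^2$ evolves according to
\begin{equation}\label{NS}
\partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu+g^\nu,\qquad u^\nu=K*\omega^\nu .
\end{equation}
Here $\nu>0$ is the viscosity, $g^\nu$ is a given force, and $K=-\nabla^\perp G$, where $G$ is the mean-zero Green function of $-\Delta$. Near the origin, $K$ differs from $K_0(x)=x^\perp/(2\pi|x|^2)$ by a smooth field. Vorticity and force are assumed to have zero mean.

We allow the initial vorticity to be a finite measure, so that point vortices and vortex sheets are included. We fix $T>0$ and $p\in[1,\infty)$, write $\omega_0^\nu=f_0^\nu+\mu_0^\nu$, and suppose that, as $\nu\to0$,
\begin{equation}\label{data}
f_0^\nu\to f_0\ \text{ in }L^p_x,\qquad g^\nu\to g\ \text{ in }L^1_tL^p_x,\qquad \sup_\nu\|\mu_0^\nu\|<\infty .
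\end{equation}
The last norm is the total variation, and the subscripts refer to $t\in[0,T]$ and $x\in\T^2$.

Functions cannot converge strongly to a singular measure. As in \cite{NN}, we therefore split $\omega^\nu=f^\nu+\mu^\nu$, where
\begin{equation}\label{split}
\partial_tf^\nu+u^\nu\cdot\nabla f^\nu=\nu\Delta f^\nu+g^\nu,\qquad
\partial_t\mu^\nu+u^\nu\cdot\nabla\mu^\nu=\nu\Delta\mu^\nu,
\end{equation}
with data $f_0^\nu$ and $\mu_0^\nu$. We call $f^\nu$ the regular part. It is the whole vorticity if $\mu_0^\nu=0$.

Convergence in $\Mw$ will mean weak* convergence of measures, uniformly in time. For non-smooth data, a solution $(f^\nu,\mu^\nu)$ is any limit in $\Mw$, at fixed $\nu$, of smooth solutions with mollified data. For $\mu^\nu_0=0$ and $p>1$ this is the usual mild solution. Uniqueness for measure data, known in the plane \cite{GG}, will not be needed.

Since the Euler equations are not uniquely solvable for unbounded vorticity \cite{Choi,Coi}, we work along subsequences. We will see that every sequence of viscosities tending to zero has a subsequence for which
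\begin{equation}\label{weak}
f^{\nu_k}\to f,\qquad\mu^{\nu_k}\to\mu\qquad\text{in }\Mw .
\end{equation}
We fix such a subsequence and set $\omega=f+\mu$ and $u=K*\omega$. Following \cite{DL}, we call $f$ \emph{renormalized} if
\[
\partial_t\beta(f)+\nabla\cdot(u\beta(f))=\beta'(f)g
\]
in distributions for every smooth bounded $\beta$ with bounded derivatives.

Our first result concerns point vortices.

\begin{theorem}\label{T1}
Let $\mu_0^\nu=\sum_{i=1}^N\gamma_i\delta_{z_i^0}$ with distinct points $z_i^0$ and $\gamma_i\ne0$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $p\ge1$ and $N=0$;
\item[(b)] $p>1$, and either $N=1$, or $N=2$ and $\gamma_1\gamma_2<0$;
\item[(c)] $p>2$ and all $\gamma_i$ have the same sign.
\end{itemize}
Then $\mu(t)=\sum_i\gamma_i\delta_{z_i(t)}$ for every $t\in[0,T]$, the limit $f\in C_tL^p_x$ is renormalized, and
\begin{equation}\label{strong}
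\sup_t\|f^{\nu_k}(t)-f(t)\|_{L^p}\to0 .
\end{equation}

If $p\ge2$, the same is true for arbitrary $N$ and $\gamma_i$ up to the first collision. That is, there are continuous non-colliding trajectories $z_i$, defined either on $[0,T]$ or on an interval $[0,T_*)$ with $\liminf_{t\uparrow T_*}\min_{i\ne j}|z_i-z_j|=0$, and the conclusions hold on every $[0,T']$ contained in their domain. If $p>2$, these trajectories solve
\begin{equation}\label{VW}
\dot z_i=(K*f)(t,z_i)+\sum_{j\ne i}\gamma_jK(z_i-z_j).
\end{equation}
\end{theorem}

The transport equation for $f$ together with \eqref{VW} is the vortex-wave system of Marchioro and Pulvirenti \cite{MP91}. Our proof applies equally if the Dirac masses are mollified at any scale $\eps(\nu)\to0$.

Theorem \ref{T1} relies on a result for arbitrary measures. Every finite measure $\sigma$ on $\T^2$ is the sum of four mutually singular parts. The first two are the absolutely continuous part and the atomic part. The third, $\sigma^{s}$, is the vortex sheet part: the largest part of the form $\gamma\HH^1|_\Sigma$ with $\Sigma$ countably rectifiable. We call the remainder $\sigma^c$ the \emph{Cantor part}.

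\begin{theorem}\label{T2}
Let $p\ge1$ and let the data be arbitrary subject to \eqref{data}. If $\omega^c(t)=0$ for almost every $t$, then $f\in C_tL^p_x$ is renormalized and \eqref{strong} holds.

Without any assumption on $\omega^c$, if $g^\nu=0$, $p=2$ and $f_0\in L^\infty$, then
\begin{equation}\label{defect}
\limsup_{k\to\infty}\|f^{\nu_k}(t)-f(t)\|_{L^2}^2\le C_0\|f_0\|_{L^\infty}^2\int_0^t\|\omega^c(s)\|\dd s
\end{equation}
for every $t$, with an absolute constant $C_0$.
\end{theorem}

Strong convergence was obtained by Constantin, Drivas and Elgindi \cite{CDE} for bounded vorticity and by Nussenzveig Lopes, Seis and Wiedemann \cite{NSW} for $p>1$. Ciampa, Crippa and Spirito \cite{CCS} independently treated all $p\ge1$ without forcing. Case (a) contains the theorem of \cite{NSW} and adds the forced endpoint $p=1$. For Navier boundary conditions, see \cite{Dem}.

In the presence of a singular part, strong convergence of $f^\nu$ was, to our knowledge, available only for a single vortex in the plane, with no force and a smooth background vanishing near the vortex. This is due to Nguyen and Nguyen \cite{NN} on a restricted time interval and to Nguyen \cite{TN} on arbitrary ones. Those works also give rates and the profile of the vortex core, which we do not. Viscous point vortices without a background are studied in \cite{Gal,CS}. Bjorland \cite{Bj} derived a weak form of the vortex-wave system from the Euler equations, for one vortex in a bounded background.

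The proof of Theorem \ref{T2} uses the logarithmic functional of Crippa and De Lellis \cite{CDL} and the weak-$L^1$ estimate by which Bouchut and Crippa \cite{BC} reached integrable vorticity; see also \cite{CNSS}. For sheets we use anisotropic norms, an idea of Bouchut \cite{Bou} and Ambrosio \cite{Amb} that Q.-H.~Nguyen \cite{QHN} carried out in Lagrangian form for singular integrals of $BV$ functions. The new point is the treatment of atoms. Finitely many atoms on Lipschitz paths are known to be harmless \cite{LM,MS}. Here there may be infinitely many, nothing is known about their paths, and we use the vorticity equation itself to show that fluid particles avoid them.

In the proof of Theorem \ref{T1}, the vortices are held together by their energy, an idea familiar from the inviscid theory \cite{Tur,SVS}. Point vortices have infinite energy, so the dissipation has to be known with its exact constant. This is supplied by an estimate of Carlen and Loss \cite{CL}.

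One would like to have \eqref{strong} for all measure data, with no condition on $\omega^c$. We neither prove nor disprove this. What holds unconditionally is \eqref{defect}, whose right-hand side is at most $C_0t\|f_0\|_{L^\infty}^2\sup_\nu\|\mu_0^\nu\|$. In particular, we do not know whether a Cantor part can emerge from a vortex sheet, or from point vortices in the cases that Theorem \ref{T1} leaves out. For general singular integrals of measures, the linear theory is known to fail \cite{QHN}.

\section{Proofs}

Theorem \ref{T2} is a consequence of the following property of the linear transport equation.

\begin{prop}\label{P1}
Let $\omega$ and $u$ be given by \eqref{weak}, and let $\theta$ be a bounded, weakly continuous distributional solution of $\partial_t\theta+\nabla\cdot(u\theta)=0$ on $[t_0,t_1]$. Then
\[
\Big|\|\theta(t_1)\|_{L^2}^2-\|\theta(t_0)\|_{L^2}^2\Big|\le C_0\|\theta\|_{L^\infty}^2\int_{t_0}^{t_1}\|\omega^c(t)\|\dd t .
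\]
\end{prop}

Below, $C_0$ denotes absolute constants. Constants $C$ may depend on $T$, $p$ and the data, but not on $k$.

We first record the compactness statements used in the introduction. For a smooth solution, let $S^\nu(t,s)$ be the solution operator of the second equation in \eqref{split}. It preserves sign and mass and contracts every $L^q$ norm, and
\begin{equation}\label{Duhamel}
f^\nu(t)=S^\nu(t,0)f_0^\nu+\int_0^tS^\nu(t,s)g^\nu(s)\dd s .
\end{equation}
Since $K$ is odd, smooth functions $\phi$ satisfy the identity \cite{Del,Sch}
\begin{equation}\label{sym}
\frac{\rm d}{{\rm d}t}\int\phi\,\omega^\nu=\iint H_\phi(y,y')\,\omega^\nu(y)\omega^\nu(y')+\int(\nu\Delta\phi\,\omega^\nu+\phi g^\nu),
\end{equation}
where $H_\phi(y,y')=\frac12K(y-y')\cdot(\nabla\phi(y)-\nabla\phi(y'))$ is bounded by $C_0\|\phi\|_{C^2}$.

Consider a sequence of smooth solutions with $\nu\le1$ and data as in \eqref{data}. The vorticities are bounded in $L^\infty_tL^1_x$ and, by \eqref{sym}, equicontinuous with values in $H^{-4}$. They are thus precompact in $\Mw$, and the velocities are precompact in $C_tL^{3/2}_x$. By \eqref{Duhamel}, the regular parts are eventually as close as we like in $L^\infty_tL^p_x$ to the solutions of the linear equations with fixed smooth data. The latter are bounded, hence equicontinuous in $H^{-4}$. So $f^\nu$ and $\mu^\nu$ are precompact in $\Mw$, and $f(t)$ is bounded in $L^p$ for every limit $f$. This gives both the existence of solutions and \eqref{weak}.

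We may assume that the solutions in \eqref{weak} are smooth. Indeed, replace the $k$-th one by an approximating smooth solution, with data mollified at a scale $\eps_k\le1/k$. For suitably small $\eps_k$, both \eqref{data} and \eqref{weak} persist. By weak lower semicontinuity, we can also arrange that $\|f^{\nu_k}(t_k)-f(t_k)\|_{L^p}$ decreases by at most $1/k$, for any prescribed times $t_k$. Hence \eqref{strong} and \eqref{defect} for the new sequence imply the same for the old one. From now on we write $f^k=f^{\nu_k}$, and so on.

\begin{proof}[Proof of Proposition \ref{P1}]
\emph{Step 1. Reduction to pairs of trajectories.}
The mean of $\theta$ is conserved, so an affine change reduces to $0\le\theta\le1$. Since $u\in L^\infty_tL^{3/2}_x$, the superposition principle \cite[Theorem 8.2.1]{AGS} represents every bounded nonnegative solution as the family of time marginals of a measure on absolutely continuous integral curves of $u$. Let $\PP_1$ and $\PP_0$ represent $\theta$ and $1-\theta$. Then $\PP=\PP_0+\PP_1$ is a probability measure under which every $X_t$ is uniformly distributed. With $\alpha={\rm d}\PP_1/{\rm d}\PP\in[0,1]$, we have $\theta(t,X_t)=\EE[\alpha\,|\,X_t]$.

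Fix $\bar t\in\{t_0,t_1\}$. Let $X$ and $Y$ have law $\PP$, agree at time $\bar t$, and be conditionally independent given their position at that time. Then
\[
0\le\EE\alpha^2-\|\theta(\bar t)\|_{L^2}^2=\tfrac12\EE|\alpha(X)-\alpha(Y)|^2\le\tfrac12\operatorname{Prob}(X\ne Y).
\]
It therefore suffices to prove
\begin{equation}\label{goal}
\operatorname{Prob}(X\ne Y)\le C_0\int_{t_0}^{t_1}\|\omega^c(t)\|\dd t .
\end{equation}

\medskip
\emph{Step 2. Trajectories avoid the atoms.}
Fix $\eta>0$, and let $r\to0$ along a sequence. We construct functions $\zeta_r(t,x)\in[0,1]$ with two properties:
\begin{itemize}
\item[(i)] for every $t$, if $r$ is small depending on $t$, then $\zeta_r(t,\cdot)=1$ on $B_{r/2}(z)$ for every atom $z$ of $\omega(t)$ of size at least $2\eta$;
\item[(ii)] $\PP\big(\zeta_r(t,X_t)=1\text{ for some }t\big)\to0$.
\end{itemize}
Take a smooth $\chi$ with $\one_{B_4}\le\chi\le\one_{B_5}$, and set, for $j=0,1$,
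\[
\phi^j_x(y)=\frac{|y-x|^{2j}}{r^{2j}}\,\chi\Big(\frac{y-x}r\Big),\qquad a_j(t,x)=\int\phi^j_x\dd\omega(t).
\]
Let $\Phi:\R^2\to[0,1]$ be smooth with bounded gradient, equal to $1$ on the set $\{|a_0|\ge\eta,\ |a_1|\le|a_0|\}$, and supported in $\{|a_0|\ge\eta/2,\ |a_1|\le2|a_0|\}$. We define $\zeta_r=\Phi(a_0,a_1)$.

Fix $t$ and consider the finitely many atoms of $\omega(t)$ of size at least $\eta/4$. For small $r$, we have $|a_0|<\eta/2$ outside the discs of radius $5r$ around them. If $\gamma\delta_z$ is one of these atoms, then
\[
a_0=\gamma\chi\Big(\frac{z-x}{r}\Big)+o(1),\qquad a_1=a_0\frac{|x-z|^2}{r^2}+o(1)
\]
uniformly on $B_{5r}(z)$. This proves (i). It also shows that $(a_0,a_1)\in\operatorname{supp}\Phi$ only on the discs $B_{2r}(z)$.

Along a subsequence, $|\omega^k|\otimes|\omega^k|\dd t$ converges weakly* to $\Pi_t\dd t$, where $\Pi_t$ are nonnegative measures on $\T^2\times\T^2$ of bounded mass. Let $H^*_\phi$ be the upper semicontinuous envelope of $|H_\phi|$. By \eqref{sym}, $\omega$ is absolutely continuous with values in $H^{-4}$, so that $a_j\in W^{1,1}_tC^1_x$, and
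\begin{equation}\label{dta}
|\partial_ta_j(t,x)|\le\int H^*_{\phi^j_x}\dd\Pi_t+C\|g(t)\|_{L^1}\qquad\text{for a.e. }(t,x).
\end{equation}
We claim that, for almost every $t$ and each of the above atoms,
\begin{equation}\label{flux0}
\int_{B_{2r}(z)}|\partial_ta_j|+|u\cdot\nabla a_j|\dd x\to0 .
\end{equation}

Let $x\in B_{2r}(z)$. We always have $r^2H^*_{\phi_x^j}(y,y')\le C\min\{1,r/|y-y'|\}$, and the left-hand side vanishes if $y,y'\notin B_{8r}(z)$. If $y,y'\in B_{2r}(z)$, then $\nabla\phi^j_x(y)-\nabla\phi^j_x(y')=2j(y-y')/r^2$ is orthogonal to $K_0(y-y')$, so that $r^2H^*_{\phi^j_x}\le Cr$. These bounds are uniform in $x$, and together they give a bounded majorant that tends to zero at every point $(y,y')$. Dominated convergence in \eqref{dta} proves the first half of \eqref{flux0}.

For the second half, note that on $B_{2r}(z)$
\[
\nabla a_j=2j\gamma\,\frac{x-z}{r^2}+o(1/r),\qquad u=\gamma K_0(x-z)+w,
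\]
where
\[
\int_{B_{2r}(z)}|w|\dd x\le Cr^2+Cr\int_{y\ne z}\min\Big\{1,\frac r{|y-z|}\Big\}\dd|\omega(t)|(y)=o(r).
\]
The two leading terms are orthogonal, and $\int_{B_{2r}}|K_0|\le Cr$. This proves \eqref{flux0}.

The set $E_t=\{|a_0(t,\cdot)|\ge\eta/2\}$ has measure at most $Cr^2/\eta$. Moreover $|\partial_ta_j|\le C(r^{-2}+\|g(t)\|_{L^1})$, $|\nabla a_j|\le C/r$ and $\int_{E_t}|u|\le C|E_t|^{1/2}$. Hence $\int|\partial_t\zeta_r+u\cdot\nabla\zeta_r|\dd x\le C_\eta(1+\|g(t)\|_{L^1})$. By the chain rule along $X$, \eqref{flux0} and dominated convergence in $t$,
\[
\EE\sup_t\zeta_r(t,X_t)\le|E_{t_0}|+\int_{t_0}^{t_1}\!\!\int|\partial_t\zeta_r+u\cdot\nabla\zeta_r|\dd x\dd t\to0,
\]
which gives (ii).

\medskip
\emph{Step 3. Difference quotients.}
In this step and the next, time is fixed. Let $A(x)$ be a smooth field of symmetric positive matrices with $\det A=1$, and put $|h|_A=(h\cdot A(x)h)^{1/2}$. Let $\pi$ be a nonnegative measure in $(x,h)\in\T^2\times\R^2$ whose images under $x$ and $x+h$ are both bounded by Lebesgue measure. We identify $\R^2$ with $\mathbb{C}$. For a complex measure $\sigma$ and $v=K*\sigma$, define
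\[
J_\delta(\sigma)=\frac1{|\log\delta|}\int\frac{|v(x+h)-v(x)|_A}{\delta+|h|_A}\dd\pi,\qquad J(\sigma)=\limsup_{\delta\to0}J_\delta(\sigma).
\]
Both are seminorms with respect to real scalars.

Let $\mathsf M\sigma$ be the maximal function and $\mathsf T\sigma$ the maximal truncation of $\nabla K*\sigma$. Both are bounded in weak $L^1$ by $C_0\|\sigma\|$; see \cite{Stein}. With $U=C_0(\mathsf M\sigma+\mathsf T\sigma)$, we have the estimate of \cite{BC},
\[
|v(x+h)-v(x)|\le|h|\big(U(x)+U(x+h)\big).
\]
Indeed, the part of $\sigma$ in $B_{2|h|}(x)$ contributes at most $C_0|h|(\mathsf M\sigma(x)+\mathsf M\sigma(x+h))$. For the rest, Taylor expansion of $K$ gives $C_0|h|(\mathsf T\sigma(x)+\mathsf M\sigma(x))$.

Let $\|\sigma\|=1$ and $F=|v(x+h)-v(x)|/(\delta+|h|)$. Using also $\|v\|_{L^{3/2}}\le C_0$, we get
\[
\pi(F>\lambda)\le C_0\min\{1,\lambda^{-1},(\delta\lambda)^{-3/2}\},
\]
and thus $\int F\dd\pi\le C_0|\log\delta|$ for $\delta\le\frac12$. As the integrand in $J_\delta$ is at most $\|A(x)\|F$, it follows that
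\begin{equation}\label{Jd}
J_\delta(\sigma)\le C_0\sup\|A\|\,\|\sigma\|\qquad(\delta\le\tfrac12).
\end{equation}

For any $\rho>0$, only pairs with $|h|<\rho$ and $\operatorname{dist}(x,\operatorname{supp}\sigma)\le2\rho$ contribute to $J$. On all other pairs, the integrand is bounded by an integrable function independent of $\delta$. Cutting $\sigma$ into pieces of small diameter, we deduce
\begin{equation}\label{Jloc}
J(\sigma)\le C_0\int\|A\|\dd|\sigma| .
\end{equation}
We also see that $J(\sigma)=0$ if, $\pi$-almost everywhere, $x$ stays at a fixed positive distance from $\operatorname{supp}\sigma$. Finally, $J$ vanishes on smooth densities and therefore, by \eqref{Jd}, on all absolutely continuous measures.

\medskip
\emph{Step 4. Vortex sheets.}
We show that a sheet $\sigma=\gamma\HH^1|_\Sigma$ with real density $\gamma$ and unit tangent $\tau$ satisfies
\begin{equation}\label{Jsheet}
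J(\sigma)\le C_0\int|\tau|_A^2\dd|\sigma| .
\end{equation}
Up to a null set, $\Sigma$ is covered by countably many $C^1$ arcs, and step functions are dense in $L^1$ of an arc. By \eqref{Jd}, it is thus enough to treat $\HH^1|_\Gamma$ for a $C^1$ arc $\Gamma$.

Suppose first that $\Gamma$ is a short arc from $y_0$ to $y_1$ on which $|\tau-\tau_0|\le\kappa\le\frac12$ for a constant unit vector $\tau_0$. The complex measure $\sigma'=\tau_0\bar\tau\,\HH^1|_\Gamma$ differs from $\HH^1|_\Gamma$ by at most $\kappa\HH^1(\Gamma)$ in norm. Since $K_0(x)=i/(2\pi\bar x)$, near $\Gamma$ the field $K*\sigma'$ equals, up to a smooth one,
\[
v(x)=\frac{i\tau_0}{2\pi}\,\overline{\log\frac{x-y_0}{x-y_1}},
\]
where the logarithm is cut along $\Gamma$.

Let $R(x)=|x-y_0|^{-1}+|x-y_1|^{-1}$. Continued along the segment $[x,x+h]$, the logarithm changes by at most $C_0|h|(R(x)+R(x+h))$. This change differs from the actual increment by $2\pi in$ for some integer $n$, and $n=0$ if the segment misses $\Gamma$. Also $|n|\le C_0$, because neither the segment nor the graph $\Gamma$ winds fully around a point. Hence
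\[
|v(x+h)-v(x)|_A\le C_A|h|\big(R(x)+R(x+h)\big)+C_0|\tau_0|_A\one_{\{[x,x+h]\cap\Gamma\ne\emptyset\}} .
\]
The first term does not contribute to $J$, since $R$ is locally integrable.

Write $\Gamma$ as a graph over the direction $\tau_0$, extend it by constants, and let $d(x)$ be the distance to this graph in the direction $\tau_0^\perp$. As $\det A=1$, we have $|h\cdot\tau_0^\perp|\le|\tau_0|_A|h|_A$. So if the segment meets $\Gamma$ and $|h|<\rho$, then
\[
d(x)\le|h\cdot\tau_0^\perp|+2\kappa|h|\le c\,|h|_A,\qquad c=\sup_{\operatorname{dist}(\cdot,\Gamma)<\rho}|\tau_0|_A+C_A\kappa .
\]
Consequently,
\[
J(\sigma')\le\limsup_{\delta\to0}\frac{C_0\,c}{|\log\delta|}\int_{\operatorname{dist}(x,\Gamma)<\rho}\frac{{\rm d}x}{\delta+d(x)/c}\le C_0\,c^2\big(\HH^1(\Gamma)+2\rho\big).
\]
Letting $\rho\to0$ and using \eqref{Jd}, we find
\[
J(\HH^1|_\Gamma)\le\Big(C_0\sup_\Gamma|\tau_0|_A^2+C_A\kappa\Big)\HH^1(\Gamma).
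\]
For a general arc, we sum this over finer and finer subdivisions and obtain \eqref{Jsheet}.

\medskip
\emph{Step 5. Conclusion.}
Let $A$ now depend smoothly on $(t,x)$. Lift $X$ and $Y$ to $\R^2$ so that they agree at time $\bar t$, and set $h=Y-X$. The function $Q=\log(1+|h_t|_{A(t,X_t)}/\delta)$ vanishes at $\bar t$ and satisfies
\[
|\dot Q|\le\frac{|u(t,Y_t)-u(t,X_t)|_A}{\delta+|h_t|_A}+C_A\big(1+|u(t,X_t)|\big).
\]
If $X\ne Y$, then $\sup_tQ/|\log\delta|\to1$ as $\delta\to0$.

Let $\mathcal G_r$ be the event that $\zeta_r<1$ along both curves at all times. Let $J^r_t$ be the seminorm associated with $A(t,\cdot)$ and with the law of $(X_t,h_t)$ restricted to $\mathcal G_r$. Fatou's lemma and the uniform bound \eqref{Jd} give
\[
\operatorname{Prob}(X\ne Y,\ \mathcal G_r)\le\int_{t_0}^{t_1}J^r_t(\omega(t))\dd t .
\]
The absolutely continuous part of $\omega(t)$ does not contribute. By (i), neither do the atoms of size at least $2\eta$, once $r$ is small. The remaining atoms have a total mass that tends to zero with $\eta$. We let $r\to0$ and then $\eta\to0$. By (ii), \eqref{Jloc}, \eqref{Jsheet} and dominated convergence,
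\begin{equation}\label{final}
\operatorname{Prob}(X\ne Y)\le C_0\int_{t_0}^{t_1}\Big(\int|\tau|_A^2\dd|\omega^s(t)|+\int\|A\|\dd|\omega^c(t)|\Big)\dd t .
\end{equation}

By \cite[Theorem 2.83]{AFP}, $\omega^s(t)$ is the restriction of $\omega(t)$ to the set where $|\omega(t)|$ has an approximate tangent line with positive multiplicity. This set and the tangent line are Borel in $(t,x)$. For $b>1$, put $B=\log b\,(\tau^\perp\otimes\tau^\perp-\tau\otimes\tau)$ on this set and $B=0$ elsewhere. Approximate $B$, boundedly and $|\omega(t)|\dd t$-almost everywhere, by smooth symmetric trace-free fields. Then \eqref{final} extends to $A=e^B$. For this choice, $|\tau|_A^2=1/b$ on the sheets and $\|A\|=1$ on the Cantor part. Letting $b\to\infty$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $\theta_0\in L^\infty$ and $s\in[0,T)$, the functions $\theta^k=S^k(\cdot,s)\theta_0$ are bounded and weakly equicontinuous. Since $u^k\to u$ in $L^1_tL^1_x$, every weak limit $\theta$ solves the transport equation with datum $\theta_0$.

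Under the assumptions of \eqref{defect}, $f$ is such a limit for $s=0$ and $\theta_0=f_0$. Since $\|f^k(t)\|_{L^2}\le\|f_0^k\|_{L^2}$,
\[
\limsup_{k\to\infty}\|f^k(t)-f(t)\|_{L^2}^2\le\|f_0\|_{L^2}^2-\|f(t)\|_{L^2}^2,
\]
and Proposition \ref{P1} gives \eqref{defect}.

Now let $\omega^c=0$. By Proposition \ref{P1}, bounded solutions conserve the $L^2$ norm. They are therefore unique and continuous in $L^2$, and the whole sequence $\theta^k$ converges weakly. If $t_k\to t$, then $\theta^k(t_k)\rightharpoonup\theta(t)$ and $\|\theta^k(t_k)\|_{L^2}\le\|\theta_0\|_{L^2}=\|\theta(t)\|_{L^2}$. As in \cite{NSW,CCS}, this implies $\theta^k\to\theta$ in $C([s,T];L^2)$, and by boundedness in $C([s,T];L^p)$. The energy identity then gives $\nu_k\|\nabla\theta^k\|_{L^2_tL^2_x}^2\to0$.

By density and contraction, $S^k(\cdot,s)\theta_0$ converges in $C([s,T];L^p)$ for every $\theta_0\in L^p$. Dominated convergence in \eqref{Duhamel} shows that $f^k$ is a Cauchy sequence in $C_tL^p_x$. This is \eqref{strong}.

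It remains to prove renormalization. Let $F^k$ solve the first equation in \eqref{split} with a fixed smooth datum and a fixed smooth force $\tilde g$. By \eqref{Duhamel}, Minkowski's inequality and dominated convergence, $\nu_k\|\nabla F^k\|_{L^2_tL^2_x}^2\to0$. We can thus pass to the limit in
\[
\partial_t\beta(F^k)+\nabla\cdot(u^k\beta(F^k))=\nu_k\Delta\beta(F^k)-\nu_k\beta''(F^k)|\nabla F^k|^2+\beta'(F^k)\tilde g .
\]
The limit is renormalized. As the smooth data tend to $f_0$ and $g$, it converges to $f$ in $C_tL^p_x$, and so $f$ is renormalized too.
\end{proof}

Case (a) of Theorem \ref{T1} follows, since there $\omega=f$ is absolutely continuous. In the other cases, it is enough to prove the assertions on $\mu$. The rest then follows from Theorem \ref{T2} on $[0,T']$.

Let $p>1$. We drop the index $k$ on viscous quantities when no limit is being taken. With a standard mollifier $\varphi_\eps$ and $\eps=\eps_k$, the viscous singular part is $\mu^k=\mu_+-\mu_-$, where
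\[
m_i(t)=S(t,0)\varphi_\eps(\cdot-z_i^0),\qquad \mu_\pm=\sum_{\pm\gamma_i>0}|\gamma_i|m_i .
\]
Set $\ell(t)=(\eps^2+\nu t)^{1/2}$ and $L=|\log\ell(T)|$, so that $L\to\infty$. Nash's estimate \cite{Nash}, which is uniform in the divergence-free drift, states that
\begin{equation}\label{Nash}
\|S(t,s)\|_{L^q\to L^{q'}}\le C\big(\nu(t-s)\big)^{1/q'-1/q}\qquad(1\le q\le q'\le\infty).
\end{equation}
In particular, $\|m_i(t)\|_{L^\infty}\le C\ell(t)^{-2}$. In $L^2$ we need the sharp constant, and we adapt the argument of \cite{CL} to the torus.

\begin{lemma}\label{L1}
We have $\|m_i(t)\|_{L^2}^2\le(8\pi\nu t)^{-1}+C_0$.
\end{lemma}

\begin{proof}
The function $\psi=(m_i-\pi)_+$ is positive on a set of area at most $1/\pi$. Subsets of $\T^2$ of at most this area obey the planar isoperimetric inequality \cite{HHM}. By symmetrization, the planar logarithmic Sobolev inequality \cite[Theorem 8.14]{LL},
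\[
\int w^2\log w^2\le\frac a\pi\int|\nabla w|^2-2-\log a\qquad(a>0,\ \|w\|_{L^2}=1),
\]
therefore holds for $w=\psi^{q/2}/\|\psi^{q/2}\|_{L^2}$.

For $s\in(0,t)$, let $\xi=s/(2t)$ and $1/q=1-\xi$. We may assume $\psi(s)\not\equiv0$, since otherwise $\psi(t)\equiv0$. With $a=8\pi\nu t\,\xi(1-\xi)$,
\[
\frac{\rm d}{{\rm d}s}\log\|\psi\|_{L^q}=\frac1{2t}\int w^2\log w^2-4\nu\xi(1-\xi)\int|\nabla w|^2\le-\frac{2+\log a}{2t}.
\]
Now $\|\psi(0)\|_{L^1}\le1$ and $\int_0^{1/2}\log(\xi(1-\xi))\dd\xi=-1$. Integration gives $\|\psi(t)\|_{L^2}^2\le(8\pi\nu t)^{-1}$, and the claim follows from $m_i\le\psi+\pi$.
\end{proof}

The next lemma controls the exchange of circulation between different vortices. This is where $p\ge2$ enters.

\begin{lemma}\label{L2}
Let $p\ge2$, let $\chi$ be smooth with $\nabla\chi=0$ on an open set $\Omega$, and put $e(t)=\int_{\T^2\setminus\Omega}(\mu_++\mu_-)$. Then, for all $\Lambda\ge2$ and $t_0\le t$,
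\[
\Big|\int\chi\,\mu^k(t)-\int\chi\,\mu^k(t_0)\Big|\le C_\chi\sqrt{\log\Lambda}\,\Big(\frac1\Lambda+\int_{t_0}^te(s)\dd s\Big).
\]
\end{lemma}

\begin{proof}
Cut the datum $f_0^k$ at height $\Lambda$ and the force $g^k(t)$ at height $\Lambda\|g^k(t)\|_{L^2}$. By \eqref{Duhamel}, this splits $f^k=f'+f''$ and $g^k=g'+g''$ with
\[
\|f'\|_{L^\infty_tL^\infty_x}\le C\Lambda,\qquad\|f'\|_{L^\infty_tL^2_x}\le C,\qquad\|f''\|_{L^\infty_tL^1_x}+\|g''\|_{L^1_tL^1_x}\le C/\Lambda .
\]
Splitting $K$ at the radius $1/\Lambda$ shows that $|K*f'|\le C\sqrt{\log\Lambda}$. As in \eqref{sym}, the function $\sigma=\mu^k+f''$ satisfies
\[
\frac{\rm d}{{\rm d}t}\int\chi\sigma=\iint H_\chi\,\sigma\otimes\sigma+\int\big((K*f')\cdot\nabla\chi+\nu\Delta\chi\big)\sigma+\int\chi g''.
\]
The first integrand vanishes on $\Omega\times\Omega$ and the second on $\Omega$. Since $\int_{\T^2\setminus\Omega}|\sigma|\le e+C/\Lambda$, integration in time proves the claim.
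\end{proof}

\begin{lemma}\label{L3}
Assume (b) or $p\ge2$. For every $t$, any weak* accumulation point $(\lambda_+,\lambda_-)$ of $(\mu_+(t),\mu_-(t))$ satisfies
\begin{equation}\label{atoms}
\sum_x\lambda_+(\{x\})^2+\sum_x\lambda_-(\{x\})^2\ge\sum_i\gamma_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Different vortices hardly overlap.}
We claim that
\[
I:=\nu\sum_{i\ne j,\ \gamma_i\gamma_j>0}\int_0^T\!\!\int m_im_j\dd x\dd t=o(L).
\]
In case (b) the sum is empty, so let $p\ge2$. We iterate over nested discs, in the spirit of \cite{MP93}. Choose $d$ such that the discs $B_d(z_i^0)$ are disjoint, and radii $d/2=r_0<\dots<r_n<d$. Let $e_j(t)$ be the mass of $\mu_++\mu_-$ outside $\bigcup_iB_{r_j}(z_i^0)$. Take cutoffs $\chi_i$ equal to $1$ on $B_{r_j}(z_i^0)$ and supported in $B_{r_{j+1}}(z_i^0)$. The total mass of $\mu_++\mu_-$ is $\sum_i|\gamma_i|$, so Lemma \ref{L2} gives, for $\eps<r_0$,
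\[
e_{j+1}(t)\le\sum_i\Big|\gamma_i-\int\chi_i\,\mu^k(t)\Big|\le C_n\sqrt{\log\Lambda}\,\Big(\frac1\Lambda+\int_0^te_j\dd s\Big).
\]
For $t\le\frac12$ it follows that $e_n(t)\le C_n(\log\Lambda)^{n/2}(\Lambda^{-1}+t^n)$. The choice $\Lambda=t^{-n}$ yields $e_n(t)\le C_nt^{n-1}$.

Now let $\chi_i$ equal $1$ on $B_{r_n}(z_i^0)$ and be supported in $B_d(z_i^0)$. We have $|K*\mu^k|\le C/\ell$ and $\|K*f^k\|_{L^2}\le C$. On the support of $\nabla\chi_i$, the $L^1$ and $L^2$ norms of $m_i$ are at most $Ce_n$ and $C\sqrt{e_n}/\ell$. Using $\ell(t)\ge\ell(T)\sqrt{t/T}$, we obtain
\[
\Big|\frac{\rm d}{{\rm d}t}\int\chi_im_i\Big|\le C_n\frac{\sqrt{e_n(t)}}{\ell(t)}\le C_n\frac{t^{(n-2)/2}}{\ell(T)} .
\]
Fix $\kappa>0$ and $n\ge2+2/\kappa$. For $t\le\ell(T)^\kappa$, the right-hand side is bounded, so $m_i$ has mass at most $C_\kappa t$ outside $B_d(z_i^0)$. For these times, $\nu\int m_im_j\le C_\kappa\nu t/\ell^2\le C_\kappa$ if $i\ne j$. For later times we use $\nu\int m_im_j\le C/t$. Thus $I\le C_\kappa+C\kappa L$, and the claim follows as $\kappa$ is arbitrary.

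\medskip
\emph{Step 2. The energy balance.}
Let $\mathcal E(\sigma)=\iint G(x-y)\sigma(x)\sigma(y)$. Then
\[
\frac{\rm d}{{\rm d}t}\mathcal E(\omega^k)=-2\nu\|\omega^k\|_{L^2}^2+2\int(G*g^k)\,\omega^k .
\]
Since $p>1$, convolution with $G$ maps $L^p$ to $L^\infty$. Hence the forcing term has bounded time integral, and $|\mathcal E(\omega^k)-\mathcal E(\mu^k)|\le C$. With $q=\min\{p,2\}$, the bounds \eqref{Duhamel} and \eqref{Nash} give
\[
\|f^k\|_{L^2_tL^2_x}\le C\nu^{1/2-1/q},\qquad\int|f^k\mu^k|\dd x\le C(\nu t)^{-1/p}.
\]
So the terms involving $f^k$ contribute $O(1)$ to the total dissipation.

Using $\|m_i\|_{L^2}^2\le C\eps^{-2}$ for times up to $\eps^2/\nu$ and Lemma \ref{L1} afterwards, we find
\[
2\nu\int_0^t\|m_i\|_{L^2}^2\dd s\le\frac1{2\pi}\log\frac{\ell(t)}\eps+C .
\]
Initially, $\mathcal E(\mu^k)\ge\frac1{2\pi}|\log\eps|\sum_i\gamma_i^2-C$. The terms $\log\eps$ cancel exactly, and we arrive at
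\[
\mathcal E(\mu^k(t))\ge\frac{|\log\ell(t)|}{2\pi}\sum_i\gamma_i^2-C-CI .
\]

On the other hand, for every $\rho>0$,
\[
-C\le G(x)\le\frac1{2\pi}\log_+\frac\ell{|x|}+\frac{|\log\ell|}{2\pi}\one_{\{|x|\le\rho\}}+C_\rho .
\]
Together with $\mu_\pm\le C\ell^{-2}$, this implies
\[
\mathcal E(\mu^k(t))\le\frac{|\log\ell(t)|}{2\pi}\sum_\pm\iint_{|x-y|\le\rho}\mu_\pm(x)\mu_\pm(y)+C_\rho .
\]
We divide both bounds by $|\log\ell(t)|\ge L$, let $k\to\infty$ and then $\rho\to0$, and obtain \eqref{atoms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Recall that only the assertions on $\mu$ remain. In case (b), the squared masses of $\lambda_+$ and $\lambda_-$ add up to $\sum_i\gamma_i^2$. By \eqref{atoms}, each is then a single atom or zero, which settles this case. From now on, $p\ge2$.

\medskip
\emph{Step 1. Persistence of point vortices.}
Suppose that $\mu(t_0)=\sum_i\gamma_i\delta_{z_i}$ with distinct $z_i$. Choose $d$ such that the discs $B_{3d}(z_i)$ are disjoint, and cutoffs with $\one_{B_d(z_i)}\le\chi_i\le\one_{B_{2d}(z_i)}$. Let $e^k$ be as in Lemma \ref{L2} for $\Omega=\bigcup_iB_d(z_i)$, and put
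\[
D(t)=\sum_i\Big|\int\chi_i\dd\mu(t)-\gamma_i\Big| .
\]
We claim that $\limsup_ke^k(t)\le CD(t)$ for $t$ close to $t_0$.

Take $\lambda_\pm$ as in Lemma \ref{L3}, along a subsequence realizing the upper limit. Let $\lambda_i$ be the restriction of $\lambda_{\operatorname{sgn}\gamma_i}$ to $B_{2d}(z_i)$. Denote its mass by $M_i$ and the size of its largest atom by $M_i'$. Since $\lambda_+-\lambda_-=\mu(t)$, we have $M_i\ge|\gamma_i|-|\int\chi_i\dd\mu(t)-\gamma_i|$. As the total mass of $\lambda_++\lambda_-$ is $\sum_i|\gamma_i|$, the remaining mass $R$ satisfies $R\le D$, and $|M_i-|\gamma_i||\le D$. Now \eqref{atoms} yields $\sum_iM_iM_i'+R^2\ge\sum_i\gamma_i^2$, that is,
\[
\sum_iM_i(M_i-M_i')\le\sum_i(M_i^2-\gamma_i^2)+R^2\le CD .
\]
By weak continuity of $\mu$, for $t$ close to $t_0$, $D(t)$ is small and $\lambda_i(B_d(z_i))\ge|\gamma_i|/2$. Hence $M_i-M_i'\le CD$, and the largest atom of $\lambda_i$ lies in $B_d(z_i)$. So $\lambda_++\lambda_-$ gives mass at most $CD$ to the closed set $\T^2\setminus\Omega$, which proves the claim.

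Passing to the limit in Lemma \ref{L2} with Fatou's lemma, we get
\[
D(t)\le C\sqrt{\log\Lambda}\,\Big(\frac1\Lambda+\int_{t_0}^tD\dd s\Big).
\]
By Gronwall's lemma, $D\le C\Lambda^{-1}\sqrt{\log\Lambda}\,e^{C\sqrt{\log\Lambda}}$. Letting $\Lambda\to\infty$ gives $D=0$ on a time interval to the right of $t_0$. There, $R=0$ and $M_i=M_i'=|\gamma_i|$ for every accumulation point. This means that $\mu(t)=\sum_i\gamma_i\delta_{z_i(t)}$ with $z_i(t)\in B_d(z_i)$, and that
\begin{equation}\label{conc}
\mu_+(t)+\mu_-(t)\rightharpoonup\sum_i|\gamma_i|\delta_{z_i(t)} .
\end{equation}

Weak continuity of $\mu$ makes the $z_i$ continuous. It also extends the representation to the endpoint of any interval on which their mutual distances are bounded below. Starting from $t_0=0$, we thus reach either $T$ or a collision time $T_*$.

\medskip
\emph{Step 2. The equation of motion.}
Let $p>2$. Then $K*f^k$ converges uniformly to $v=K*f$. On a short time interval, take $\phi$ equal to a coordinate function near $z_i$ and zero near the other vortices. We have
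\[
\frac{\rm d}{{\rm d}t}\int\phi\,\mu^k=\iint H_\phi\,\mu^k\otimes\mu^k+\int\big((K*f^k)\cdot\nabla\phi+\nu\Delta\phi\big)\mu^k .
\]
The bounded kernel $H_\phi$ is continuous near each point $(z_j,z_l)$, and it vanishes there if $j=l$. By \eqref{conc} we may pass to the limit, which gives \eqref{VW}.

\medskip
\emph{Step 3. No collisions in case (c).}
We use the Hamiltonian of the vortex-wave system, as in \cite{LMN}. Let
\[
\Psi=\sum_i\gamma_iG(\cdot-z_i),\qquad W=\sum_{i<j}\gamma_i\gamma_jG(z_i-z_j),\qquad P=\int\Psi f\dd x,
\]
so that $u=v-\nabla^\perp\Psi$. Since $p>2$, $f$ solves its transport equation in distributions. We test this equation with $\Psi_\rho$, obtained from $\Psi$ by radially smoothing the logarithms inside the discs $B_\rho(z_i)$. On these discs, the leading singularities of $\nabla^\perp\Psi$ and $\nabla(\Psi_\rho-\Psi)$ are orthogonal. Therefore
\[
|\nabla^\perp\Psi\cdot\nabla\Psi_\rho|=|\nabla^\perp\Psi\cdot\nabla(\Psi_\rho-\Psi)|\le C\sum_i\frac{\one_{B_\rho(z_i)}}{|x-z_i|},
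\]
with $C$ uniform on compact time intervals before a collision. The right-hand side tends to zero in $L^{p/(p-1)}$. Letting $\rho\to0$, we obtain
\[
\dot P=\sum_i\gamma_i\nabla(G*f)(z_i)\cdot\dot z_i+\int(fv\cdot\nabla\Psi+g\Psi)\dd x .
\]
By \eqref{VW}, $\dot z_i$ is orthogonal to $\nabla(G*f)(z_i)+\sum_{j\ne i}\gamma_j\nabla G(z_i-z_j)$. Hence
\[
|\dot W+\dot P|=\Big|\int(fv\cdot\nabla\Psi+g\Psi)\dd x\Big|\le C\big(1+\|g(t)\|_{L^p}\big),
\]
where $C$ is now independent of the positions $z_i$. As $P$ is bounded, so is $W$. All products $\gamma_i\gamma_j$ are positive and $G$ is bounded below, so the distances $|z_i-z_j|$ stay away from zero. The trajectories therefore exist on $[0,T]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{LM} C.~Lacave, E.~Miot. Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex. \emph{SIAM J. Math. Anal.} 41 (2009).
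\end{thebibliography}

\end{document}
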